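\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}

\begin{document}
\title[Radial solutions of supercritical biharmonic equations]
{A short proof of the asymptotic expansion of radial solutions for supercritical biharmonic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karageorgis found the expansion at infinity of the positive, radial solutions of $\Delta^2\phi=\phi^p$ in the stable range
$p\geq p_c$. We give a short proof of his theorem. Its three cases follow from a single formula, and the monotonicity of the
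rescaled solution is not needed. The resonant exponents are obtained by showing that two of the eigenvalues move apart as $p$
increases.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the behavior at infinity of positive, radial, classical solutions of
\begin{equation}\label{bih}
\Delta^2 \phi = \phi^p \quad\text{in $\R^n$},
\end{equation}
where $n>4$ and $p>\frac{n+4}{n-4}$. Our purpose is to give a simpler proof of the expansion obtained by Karageorgis
\cite{Kar2}.

The model for that result is the second-order equation $-\Delta\phi=\phi^p$ with $p>\frac{n+2}{n-2}$. Its positive, radial
solutions are asymptotic to a multiple of $|x|^{-2/(p-1)}$. They oscillate around this singular solution when $p$ is below the
Joseph--Lundgren exponent, and they stay beneath it otherwise \cite{Wang}. In the latter range, further terms of the expansion
were found in \cite{GNW, Li}.

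To describe the fourth-order theory, set
\begin{equation}\label{Q}
m=\frac{4}{p-1}, \qquad Q(\al)=\al(\al+2)(n-2-\al)(n-4-\al), \qquad L=Q(m)^{\frac{1}{p-1}}.
\end{equation}
Then $L|x|^{-m}$ is a singular solution of \eqref{bih}. Gazzola and Grunau \cite[Theorem 3]{GG} proved that, for $n>4$ and
$p>\frac{n+4}{n-4}$, every positive, radial solution of \eqref{bih} satisfies
\begin{equation}\label{lim}
\lim_{r\to\infty} r^m\phi(r)=L.
\end{equation}
They also introduced the exponent $p_c>\frac{n+4}{n-4}$, which is the right endpoint of the maximal interval
$(\frac{n+4}{n-4},p_c)$ on which $pQ(m)>Q(\frac{n-4}{2})$. It is finite exactly when $n\geq 13$, and then
\begin{equation}\label{pc}
pQ(m)=Q\left(\frac{n-4}{2}\right) \quad\text{at $p=p_c$}.
\end{equation}
The convergence in \eqref{lim} is oscillatory for $p<p_c$ \cite{FGK, GW} and monotone for $p\geq p_c$ \cite{Kar1}. Its rate is
governed by the eigenvalues of the linearized equation, that is, by the roots of
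\begin{equation}\label{P}
P(\la)=Q(m-\la)-pQ(m).
\end{equation}

\begin{theorem}[Karageorgis \cite{Kar2}]\label{main}
Let $n\geq 13$. For $p\geq p_c$, the roots of $P$ are real and satisfy $\la_1<\la_2\leq\la_3<0<\la_4$. There are finitely many
exponents $p_c=p_1<\cdots<p_N$ such that, with $p_k=\infty$ for $k>N$, the inequality $\la_2\leq k\la_3$ is equivalent to
$p\geq p_k$. Every positive, radial solution $\phi$ of \eqref{bih} admits the following expansion as $r\to\infty$, with $a_0=L$
and suitable constants $a_j,b_j$.
\begin{itemize}
\item[(a)] For $p_k<p<p_{k+1}$, where $1\leq k\leq N$,
\begin{equation*}
r^m\phi(r)=a_0+\sum_{j=1}^k a_jr^{j\la_3}+b_1r^{\la_2}+a_{k+1}r^{(k+1)\la_3}+O\left(r^{\la_2+\la_3}\right).
\end{equation*}
\item[(b)] For $p=p_k$, where $2\leq k\leq N$, one has $\la_2=k\la_3$ and
\begin{equation*}
r^m\phi(r)=a_0+\sum_{j=1}^{k-1}a_jr^{j\la_3}+r^{k\la_3}(b_1\log r+a_k)+O\left(r^{\la_2+\la_3}\log r\right).
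\end{equation*}
\item[(c)] For $p=p_c$, one has $\la_2=\la_3$ and
\begin{equation*}
r^m\phi(r)=a_0+r^{\la_3}(b_1\log r+a_1)+b_2r^{2\la_3}(\log r)^2+O\left(r^{2\la_3}\log r\right).
\end{equation*}
\end{itemize}
\end{theorem}

Shorter expansions had been given by Winkler \cite{Win} and by Guo and Wei \cite{GW}; see \cite{Kar2} for a comparison. More
recently, Devine and Karageorgis \cite{DK} obtained the first terms for the H\'enon--Lane--Emden system. The proof of Theorem
\ref{main} in \cite{Kar2} uses \eqref{lim} and the monotonicity theorem of \cite{Kar1}. It passes through Gronwall estimates of
first and second order, treats (a), (b) and (c) separately, and constructs the $p_k$ by locating all the roots of two auxiliary
quartics.

Here, the only result about solutions that we quote is \eqref{lim}, and two observations shorten the rest. First, let
$\xi=r^{\la_3}$, and let $\eta$ be $r^{\la_2}\log r$ or $r^{\la_2}$ according to whether $\la_2/\la_3$ is an integer or not. Then
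(a), (b) and (c) all say that
\begin{equation}\label{one}
r^m\phi(r)=L+F(\xi,\eta)+O(\xi\eta)
\end{equation}
for some polynomial $F$ without constant term. This statement can be proved without keeping track of individual terms. Second,
the equation $P(\la)=0$ says that a product of four factors equals $1$, and each factor increases with $p$. This makes
$\la_2/\la_3$ increasing in $p$, and the existence of the $p_k$ follows at once.

The analytic tools are classical. Lemma \ref{lin} is the Lyapunov--Perron device from the proof of the stable manifold theorem
\cite[Chapter 13]{CL}, and truncating an exponential weight, as in Lemma \ref{decay}, is familiar from \cite{Ag}. Improving an
expansion by substituting it into the equation is the method of \cite{Kar2}, and also of \cite{GNW, KMPS, HLL}. The change of
variables in Lemma \ref{ode} and the use of the symmetry of $P$ follow \cite{GG, Kar2}.

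Section \ref{exp} contains the proof of Theorem \ref{main}. The facts about the roots of $P$ that it requires are proved
independently in Section \ref{facts}.

\section{The expansion at infinity}\label{exp}
Throughout this section, $n\geq 13$, $p\geq p_c$, and $\phi$ is a positive, radial solution of \eqref{bih}. We write $s=\log r$
and $D=d/ds$, and $O$-terms refer to $s\to\infty$ unless we say otherwise. Put $\sigma=\la_2+\la_3$ and $\rho=\la_2/\la_3$. By
Lemma \ref{roots} below,
\begin{equation}\label{order}
\la_1<\sigma<\la_2\leq\la_3<0<\la_4.
\end{equation}
In particular, $\rho\geq 1$ and $P(\sigma)\neq 0$.

\begin{lemma}\label{ode}
The function $Y(s)=e^{ms}\phi(e^s)-L$ is bounded on $\R$, tends to $0$ as $s\to\infty$, and satisfies
\begin{equation}\label{eq}
P(D)Y=g(Y), \qquad g(t)=(L+t)^p-L^p-pL^{p-1}t.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{lim} and the continuity of $\phi$ at the origin. For functions $W=W(s)$, one has
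\begin{equation*}
\Delta(r^{-\al}W)=r^{-\al-2}(D-\al)(D-\al+n-2)W.
\end{equation*}
Use this with $\al=m$ and then with $\al=m+2$. Since $mp=m+4$, equation \eqref{bih} becomes $Q(m-D)(L+Y)=(L+Y)^p$. This is
\eqref{eq} because $Q(m)=L^{p-1}$.
\end{proof}

Note that $g$ is smooth near $0$, with $g(0)=g'(0)=0$. All our estimates for \eqref{eq} come from the next lemma.

\begin{lemma}\label{lin}
Let $w$ be a positive $C^1$ function on $I=(s_0,\infty)$, where $s_0=-\infty$ is allowed. Suppose that $\mu\in\R$ and $\de>0$
satisfy
\begin{equation*}
|w'/w-\mu|\leq\de \quad\text{on $I$}, \qquad |\la_i-\mu|\geq 2\de \quad\text{for all $i$}.
\end{equation*}
If $f$ is continuous and $|f|\leq Mw$ on $I$, then $P(D)v=f$ has a solution with $|v|\leq\de^{-4}Mw$ on $I$.
\end{lemma}

\begin{proof}
Since $P(D)=\prod_i(D-\la_i)$, it is enough to solve $(D-\la)v=f$ with $|v|\leq Mw/\de$ for each root $\la$. Take
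\begin{equation*}
v(s)=e^{\la s}\int_{s_0}^s e^{-\la t}f(t)\,dt \quad\text{if $\la<\mu$}, \qquad
v(s)=-e^{\la s}\int_s^\infty e^{-\la t}f(t)\,dt \quad\text{if $\la>\mu$}.
\end{equation*}
The positive function $h(t)=e^{-\la t}w(t)$ satisfies $\de h\leq h'$ in the first case and $\de h\leq -h'$ in the second. In both
cases, the integral converges absolutely and is bounded by $Mh(s)/\de$.
\end{proof}

\begin{lemma}\label{decay}
One has $Y=O(e^{-\ga s})$, where $\ga=\frac12\min_i|\la_i|$.
\end{lemma}

\begin{proof}
For $\eps>0$, let $w=e^{-\ga s}+\eps$ and $\|f\|=\sup_\R|f|/w$. This norm is finite for bounded $f$. Lemma \ref{lin}, with $I=\R$,
$\mu=0$ and $\de=\ga$, gives a solution of $P(D)v=g(Y)$ such that $\|v\|\leq\ga^{-4}\|g(Y)\|$. The difference $Y-v$ solves the
homogeneous equation and is $O(e^{\ga|s|})$ on all of $\R$. Since $|\la_i|>\ga$ for each $i$, it vanishes. Hence
\begin{equation*}
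\|Y\|\leq\ga^{-4}\|g(Y)\|.
\end{equation*}
Now $g(Y)$ is bounded on $\R$ and is $o(|Y|)$ as $s\to\infty$. Thus there is a constant $C$, independent of $\eps$, such that
\begin{equation*}
\ga^{-4}|g(Y)|\leq\tfrac12|Y|+Ce^{-\ga s} \quad\text{on $\R$}.
\end{equation*}
It follows that $\|Y\|\leq\frac12\|Y\|+C$, so $|Y|\leq 2C(e^{-\ga s}+\eps)$. Let $\eps\to 0$.
\end{proof}

Set $\ell=1$ if $\rho$ is an integer and $\ell=0$ if it is not. The functions in \eqref{one} are then
\begin{equation*}
\xi=e^{\la_3s}, \qquad \eta=s^\ell e^{\la_2s}=s^\ell\xi^\rho, \qquad \xi\eta=s^\ell e^{\sigma s}=s^\ell\xi^{\rho+1}.
\end{equation*}
Let $\A$ be the space of polynomials in $\xi,\eta$ without constant term, regarded as functions of $s$. Comparing exponents, we
see that all monomials in $\A$ are $O(\xi\eta)$, except for
\begin{equation}\label{list}
\xi^j \quad (1\leq j<\rho+1), \qquad \eta, \qquad\text{and, when $\rho=1$,}\quad \eta^2.
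\end{equation}

\begin{lemma}\label{alg}
\begin{itemize}
\item[(i)] If $P(D)h=0$ and $h\to0$ as $s\to\infty$, then $h=F+O(\xi\eta)$ for some $F\in\A$.
\item[(ii)] Each monomial in $\xi,\eta$ of degree at least $2$ equals $P(D)G+O(\xi\eta)$ for some $G\in\A$.
\end{itemize}
\end{lemma}

\begin{proof}
The solutions in (i) are spanned by $e^{\la_1s}$, $\xi$ and a third function, which is $\xi^\rho$ if $\rho\in\{2,3,\dots\}$ and
$\eta$ otherwise. Since $e^{\la_1s}=O(\xi\eta)$ by \eqref{order}, this proves (i).

In (ii), one may take $G=0$ unless the monomial appears in \eqref{list}. For those that do, we use
\begin{align*}
P(D)\xi^j&=P(j\la_3)\,\xi^j &&\text{if $2\leq j<\rho+1$ and $j\neq\rho$},\\
P(D)\eta&=P'(\la_2)\,\xi^j &&\text{if $2\leq j=\rho$},\\
P(D)\eta^2&=P(\sigma)\,\eta^2+O(\xi\eta) &&\text{if $\rho=1$}.
\end{align*}
By \eqref{order}, none of the three coefficients vanishes. Indeed, in the first line $j\la_3$ lies in $(\sigma,\la_3)$ and differs
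from $\la_2$, while in the second line $\la_2$ is a simple root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\sigma\leq\mu<0$, let $w_\mu=s^\ell e^{\mu s}$, so that $\xi\eta=w_\sigma=O(w_\mu)$. Call $\mu$ \emph{good} if
$Y=F+O(w_\mu)$ for some $F\in\A$. By Lemma \ref{decay}, $-\ga$ is good. We claim that if $\nu$ is good, then so is every $\mu$
with
\begin{equation}\label{step}
\max(\sigma,\nu-\ga)\leq\mu<\nu, \qquad P(\mu)\neq0.
\end{equation}

Write $Y=F+O(w_\nu)$ with $F\in\A$. Both $Y$ and $F$ are $O(e^{-\ga s})$, and $g'(t)=O(|t|)$ near $0$. Therefore
\begin{equation*}
g(Y)-g(F)=O(e^{-\ga s}w_\nu)=O(w_\mu).
\end{equation*}
Taylor's formula, taken to an order $J\geq|\sigma|/\ga$, gives $g(F)=\sum_{j=2}^J d_jF^j+O(\xi\eta)$. The sum is a linear
combination of monomials of degree at least $2$. By Lemma \ref{alg}(ii), there is thus some $G\in\A$ for which
\begin{equation*}
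P(D)(Y-G)=g(Y)-P(D)G=O(w_\mu).
\end{equation*}
Since $w_\mu'/w_\mu\to\mu$ and $P(\mu)\neq0$, Lemma \ref{lin} applies on a half-line. It yields $v=O(w_\mu)$ such that
$P(D)(Y-G-v)=0$. As $Y-G-v$ tends to $0$, Lemma \ref{alg}(i) shows that $\mu$ is good. This proves the claim.

Because $P$ has finitely many roots and $\sigma$ is not one of them, finitely many steps of the form \eqref{step} lead from
$-\ga$ to $\sigma$. Hence $\sigma$ is good, which is \eqref{one}. In other words, $r^m\phi-L$ is a linear combination of the
monomials \eqref{list}, up to an error $O(\xi\eta)$.

It remains to read off the statement. By Lemma \ref{roots}, the map $p\mapsto\rho$ is an increasing bijection from $[p_c,\infty)$
onto a bounded interval $[1,\rho_\infty)$. Let $1,\dots,N$ be the integers in this interval, and define $p_k$ by $\rho(p_k)=k$ for
$k\leq N$. Then $p_1=p_c$, and $\la_2\leq k\la_3$, which means $\rho\geq k$, holds exactly when $p\geq p_k$. The three cases of
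the theorem are now the three rows of the following table, in which $\xi=r^{\la_3}$.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}[b]{c|c|c|c|c}
 & \rho & \eta & \text{monomials \eqref{list}} & \xi\eta\\ \hline
\text{(a)} & k<\rho<k+1 & r^{\la_2} & \xi,\dots,\xi^{k+1},\ \eta & r^{\la_2+\la_3}\\
\text{(b)} & \rho=k\geq2 & r^{k\la_3}\log r & \xi,\dots,\xi^k,\ \eta & r^{\la_2+\la_3}\log r\\
\text{(c)} & \rho=1 & r^{\la_3}\log r & \xi,\ \eta,\ \eta^2 & r^{2\la_3}\log r
\end{array}
\qedhere
\end{equation*}
\end{proof}

\section{Facts about the eigenvalues}\label{facts}
We now study how the roots of the monic quartic \eqref{P} depend on $p$, with $n$ fixed.

\begin{lemma}\label{roots}
Let $n\geq13$. For $p\geq p_c$, the roots of $P$ are real and satisfy
\begin{equation*}
\la_1<\la_2+\la_3<\la_2\leq\la_3<0<\la_4.
\end{equation*}
The ratio $\rho=\la_2/\la_3$ is a continuous, strictly increasing and bounded function of $p\in[p_c,\infty)$, and $\rho(p_c)=1$.
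\end{lemma}

\begin{proof}
Let $\sigma=2m-(n-4)$; we shall see that this agrees with the notation of Section \ref{exp}. It is negative because
$p>\frac{n+4}{n-4}$, and it decreases as $p$ increases. From $Q(n-4-\al)=Q(\al)$ we get
\begin{equation*}
P(\sigma-\la)=P(\la), \qquad P(\sigma)=P(0)=(1-p)Q(m)<0.
\end{equation*}
Thus $P$ has a root $\la_1<\sigma$ and a root $\la_4>0$. When $p=p_c$, equation \eqref{pc} says that $P(\sigma/2)=0$. By
symmetry this root is double, so $\la_2=\la_3=\sigma/2$ and $\rho(p_c)=1$.

The rest follows from one observation.

\smallskip
\noindent$(*)$ \emph{If $-\kappa\in(\sigma,0)$ is a root of $P$ for some exponent $p$, then $\kappa>2$. For every larger
exponent, $-\kappa$ still lies in $(\sigma,0)$, and $P(-\kappa)>0$.}
\smallskip

\noindent Indeed, $pm=m+4$ gives $pQ(m)=(m+2)(m+4)(n-2-m)(n-4-m)$, and so
\begin{equation*}
1+\frac{P(-\kappa)}{pQ(m)}=\left(1+\frac{\kappa-2}{m+2}\right)\left(1+\frac{\kappa-2}{m+4}\right)
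\left(1-\frac{\kappa}{n-2-m}\right)\left(1-\frac{\kappa}{n-4-m}\right).
\end{equation*}
Since $0<\kappa<n-4-2m$, all four factors are positive and the last two are less than $1$. At a root the product equals $1$,
which forces $\kappa>2$. If we now fix $\kappa$ and increase $p$, then $m$ and $\sigma$ decrease, and each of the four factors
strictly increases. This proves $(*)$.

Apply $(*)$ first to the double root at $p_c$. For every $p>p_c$, it shows that $P$ is positive somewhere in $(\sigma,0)$. The
remaining two roots therefore satisfy $\sigma<\la_2<\la_3<0$. Their sum is $\sigma$ by symmetry, and the subset of $(\sigma,0)$
where $P>0$ is exactly $(\la_2,\la_3)$. Next apply $(*)$ to $\la_2(p)$ and $\la_3(p)$. This gives
\begin{equation*}
4-n<\la_2(q)<\la_2(p)\leq\la_3(p)<\la_3(q)<-2 \qquad\text{for $q>p\geq p_c$}.
\end{equation*}
Hence $\rho$ is strictly increasing and less than $\frac{n-4}{2}$. It is continuous because the roots of a monic polynomial
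depend continuously on its coefficients.
\end{proof}

\begin{rem}
Theorem \ref{main} does not specify $N$, but $N$ is easy to characterize. The quartic $Q$ increases on $[0,\frac{n-4}{2}]$. As
$p\to\infty$, we have $\la_3\to-\al$, where $\al$ is the point of this interval at which $Q(\al)=8(n-2)(n-4)$. Thus
$\rho_\infty=(n-4-\al)/\al$, and $N$ is the largest integer $k$ with $Q(\frac{n-4}{k+1})>8(n-2)(n-4)$. This agrees with the
criterion in \cite[Section 3]{Kar2}, where $N$ is also evaluated in closed form.
\end{rem}

\end{document}
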